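\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{note}[theorem]{Note}
\numberwithin{equation}{section}

\newcommand\C{{\mathbb C}}
\newcommand\cI{{\mathcal I}}
\newcommand\cL{{\mathcal L}}
\newcommand\cR{{\mathcal R}}
\newcommand\fk{{\mathfrak k}}
\newcommand\fr{{\mathfrak r}}
\newcommand\Hom{{\mathrm{Hom}}}
\newcommand\End{{\mathrm{End}}}
\newcommand\Irr{{\mathrm{Irr}}}
\newcommand\Sym{{\mathrm{Sym}}}
\newcommand\Top{{\mathit{Top}}}
\newcommand\GL{{\mathrm{GL}}}
\newcommand\Mat{{\mathrm{Mat}}}
\newcommand\Sp{{\mathrm{Sp}}}
\newcommand\U{{\mathrm U}}
\newcommand\SU{{\mathrm{SU}}}
\DeclareMathOperator{\tr}{tr}
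\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Weil representations of unitary groups]{Weil representations of unitary groups over arbitrary finite rings of odd order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be any finite ring of odd order with an involution and let $V$ be any
finite symplectic $A$-module. We show that the irreducible constituents of the
associated Weil representation of the unitary group of $A$ are labelled, without
repetition, by irreducible characters of the isometry groups of the modules
$I^\perp/I$, where $I$ is totally isotropic. We determine exactly when all labels
occur with their full multiplicities, and give the characters of the constituents
in that case. No commutativity, principality or freeness is assumed. Over a
commutative local principal ring the Weil representation of the full isometry group
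of every symplectic module, free or not, is multiplicity free.
\end{abstract}

\maketitle

\section{Introduction}

The irreducible constituents of the Weil representations of symplectic and unitary
groups over finite fields can be found in the work of G\'erardin \cite{G}. Over
finite commutative local principal rings of odd characteristic the problem was solved
one family at a time. Cliff, McNeilly and Szechtman \cite{CMS1} treated symplectic
groups (see also \cite{CMS2}), Szechtman \cite{S} the unitary groups of unramified
extensions, and Herman and Szechtman \cite{HS} those of ramified extensions of even
length. Ramified extensions of odd length $2\ell-1$, with residue field $F_q$, are
the subject of the main theorem of Herman, Shau and Szechtman \cite{HSS}: the Weil
module of $\U_{2n}$ is then a sum of $2(q^{\ell-1}+\cdots+q+1)$ distinct irreducible
modules, and the same holds for $\SU_{2n}$ if $n>1$. Shau and Szechtman \cite{SS}
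later described the unitary constituents by Clifford theory. Dutta and Prasad
\cite{DP} removed freeness in the symplectic case. They decomposed the Weil
representation attached to a finite abelian group of odd order, and suggested
extending Howe duality to torsion modules.

Howe duality is well understood over finite fields. Gurevich and Howe \cite{GH}
attached an irreducible representation of a large symplectic group to each
irreducible representation of an orthogonal group; Montealegre-Mora and Gross
\cite{MG} and Kriz \cite{K1} decomposed the whole Weil module in the stable range;
and Kriz \cite{K3}, building on work of Pan, went beyond that range. Less is known
over rings. Nebe, Rains and Sloane \cite{NRS} proved that the invariants of
Clifford--Weil groups are spanned by self-dual isotropic codes when the ring is a
product of matrix rings over chain rings. Galindo \cite{Ga} recently gave orbit bases
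for the commutants of tensor powers of the Weil representation of a finite abelian
group, and solved the resulting orbit problem for cyclic groups.

Here we prove a decomposition theorem that holds for every finite ring $A$ of odd
order with an involution $*$ and every finite symplectic $A$-module $V$. Let $X$ be
the corresponding Weil module of
$$
\U=\{g\in A\,|\,g^*g=1\}.
$$
For a totally isotropic submodule $I$ of $V$, let $\Gamma_I$ be the group of
$A$-linear isometries of $I^\perp/I$, and let $m_I$ be the number of totally isotropic
submodules $J$ such that $J^\perp/J$ is isometric to $I^\perp/I$. To each
$\sigma\in\Irr(\Gamma_I)$ we attach a $\U$-module $\Theta(I,\sigma)$. Let $I$ run
through one submodule for each isometry type of $I^\perp/I$. Our main result,
Theorem~\ref{main}, states that the nonzero $\Theta(I,\sigma)$ are irreducible,
pairwise non-isomorphic, and exhaust the constituents of $X$. This requires no
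hypothesis on rank. The theorem also gives a necessary and sufficient condition for
\begin{equation}\label{full}
X\cong\bigoplus_{I}\ \bigoplus_{\sigma\in\Irr(\Gamma_I)} m_I\,\sigma(1)\,\Theta(I,\sigma),
\quad\text{with all }\Theta(I,\sigma)\neq 0 .
\end{equation}
For a dual pair over a local ring $B$, formed by a free module of Witt index $\nu$
and an arbitrary module $M$, the condition is that every submodule of $M$ be generated
by $\nu$ elements (Theorem~\ref{local}). If $B$ is commutative, one more hyperbolic
plane gives the same decomposition for the special unitary group. Whenever
(\ref{full}) holds we obtain the characters of all constituents. For the hyperbolic
groups $\U_{2n}(B)$ we find the multiplicity of every constituent for every $n$.

The main theorem of \cite{HSS} is the case $M=B$ of Theorem~\ref{local} for the rings
of that paper, and the stable range decompositions of \cite{MG,K1} correspond to a
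field $B$. Two further consequences should be noted. Over commutative local principal
rings, multiplicity freeness extends to the unitary groups of all non-free modules
(Theorem~\ref{nonfree}); for the trivial involution this is the result of \cite{DP}.
On the other hand, it fails over the non-principal ring $F_q[x,y]/(x^2,y^2)$
(Example~\ref{nonprinc}). We regard the characters of the groups $\Gamma_I$ as given.
When (\ref{full}) fails, we have a sufficient condition for $\Theta(I,\sigma)\neq0$
but not a general criterion.

Several of our tools have earlier sources. The fixed spaces $X(I)$, the top layer and
the comparison with an orbit count come from \cite{CMS1,HSS}. Intertwining operators
indexed by Lagrangians appear over finite fields in the work of Gross, Nezami and
Walter \cite{GNW}. They are relatives of the invariants in \cite{NRS}, and their
expression through Gaussians is a finite version of Howe's oscillator semigroup
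\cite{H}. The step that makes arbitrary rings accessible is Theorem~\ref{orbits},
which classifies all $\U$-orbits on $V$, and not only those of primitive vectors. We
derive it from First's version of Witt's theorem \cite{F}.

Notation and preliminary results occupy \S\ref{forms} and \S\ref{weil}. Orbits are
classified in \S\ref{orb} and the main theorem is proved in \S\ref{dec}. Characters,
dimensions and multiplicities are computed in \S\ref{dims}. The last two sections
apply the theory to free modules over local rings and to arbitrary modules over
principal rings.

\section{Rings, forms and Lagrangians}\label{forms}

Throughout, $A$ is a finite ring with 1 of odd order, $\fr$ is its Jacobson radical,
$*$ is an involution of $A$, and $\U=\{g\in A\,|\,g^*g=1\}$. Unless otherwise stated,
$A$-modules are finite left modules, and group representations are complex.

By a form on an $A$-module $Q$ we mean a bicharacter $b:Q\times Q\to\C^\times$ such that
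$$
b(ax,y)=b(x,a^*y),\quad a\in A,\ x,y\in Q.
$$
Its values are roots of unity of odd order, and so have unique square roots of odd
order. We call $b$ symmetric if $b(y,x)=b(x,y)$ and alternating if
$b(y,x)=b(x,y)^{-1}$. The symmetric forms on $Q$ make up a finite abelian group $\Sym(Q)$.

We fix a symplectic $A$-module, that is, a module $V$ with a nondegenerate alternating
form $f$. Then $\U$ preserves $f$. If $Q$ is a submodule of $V$ then so is $Q^\perp$,
and $|Q||Q^\perp|=|V|$. Let $\cI$ be the set of totally isotropic submodules, namely
those with $I\subseteq I^\perp$. For $I\in\cI$ the module
$$
V_I=I^\perp/I
$$
is again symplectic. Isometries are understood to be $A$-linear and bijective, and
$\Gamma_I$ denotes the isometry group of $V_I$. Write $I\sim J$ if $V_I$ and $V_J$ are
isometric. Let $m_I$ be the size of the class of $I$, and let $\cR$ be a set of
representatives for the classes.

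\begin{example}\label{pair}
Let $B$ be a finite ring of odd order with involution, and let $\dagger$ denote
conjugate transposition. Let $\varepsilon=\pm1$ and let $H\in\GL_r(B)$ satisfy
$H^\dagger=\varepsilon H$. Let $M$ be a $B$-module with a nondegenerate form $\beta$
such that $\beta(y,x)=\beta(x,y)^{-\varepsilon}$. Extend $\beta$ to columns by
$\beta(v,w)=\prod_i\beta(v_i,w_i)$, and set
$$
A=\Mat_r(B),\quad a^*=H^{-1}a^\dagger H,\quad V=M^r,\quad f(v,w)=\beta(v,Hw).
$$
Then $V$ is a symplectic $A$-module and $\U=\{g\,|\,g^\dagger Hg=H\}$ is the unitary
group of $H$. The submodules of $V$ are the $D^r$, with $D$ a submodule of $M$, and
$(D^r)^\perp=(D^\perp)^r$. An $A$-linear map between subquotients of $V$ is a
$B$-linear map applied to each coordinate. Hence $\cI$, $m_I$ and $\Gamma_I$ may be
computed in $(M,\beta)$, and do not depend on $r$ or $H$. In this setting we view $I$
as a submodule of $M$ and write $M_I=I^\perp/I$. When $H$ is
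$$
H_n=\begin{pmatrix}0&1_n\\ \varepsilon1_n&0\end{pmatrix}
$$
we write $\U=\U_{2n}(B)$. The situation of \cite{HSS} is $\varepsilon=-1$, $H=H_n$,
$M=B$ and $\beta(x,y)=\lambda((x^*y+y^*x)/2)$, where $B$ is the ramified extension
considered there and $\lambda$ is a primitive character of its fixed ring.
\end{example}

Endow $V\oplus V$ with the form $\tilde f((x,y),(x',y'))=f(x,x')f(y,y')^{-1}$, and let
$\cL$ be the set of its Lagrangians, i.e., its submodules $L$ with $L=L^\perp$. These
are the totally isotropic submodules of order $|V|$. We need two descriptions of $\cL$.

\begin{lemma}\label{lag}
{\rm(a)} The pairs $(Q,b)$, with $Q$ a submodule of $V$ and $b\in\Sym(Q)$, correspond
bijectively to $\cL$ via
$$
L(Q,b)=\{(x,y)\,|\,x-y\in Q,\ f(x+y,v)=b(x-y,v)^2\text{ for all }v\in Q\}.
$$

{\rm(b)} The triples $(I,J,\gamma)$, with $I,J\in\cI$ and $\gamma:V_J\to V_I$ an
isometry, correspond bijectively to $\cL$ via
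$$
L(I,J,\gamma)=\{(x,y)\in I^\perp\oplus J^\perp\,|\,x+I=\gamma(y+J)\}.
$$
In particular,
\begin{equation}\label{count}
\sum_Q|\Sym(Q)|=|\cL|=\sum_{I\in\cR}m_I^2\,|\Gamma_I|.
\end{equation}
\end{lemma}

\begin{proof}
(a) In the coordinates $s=x+y$, $d=x-y$, the square of $\tilde f$ is
$f(s,d')f(s',d)^{-1}$. The set $L(Q,b)$ is a submodule because $f$ and $b$ are forms,
and it is totally isotropic because $b$ is symmetric. Every character of $Q$ equals
$f(s,-)$ for exactly $|Q^\perp|$ vectors $s$. Thus $L(Q,b)$ has order $|V|$ and
determines $(Q,b)$.

Conversely, let $L\in\cL$ and let $Q$ be its projection to the coordinate $d$. For
$(s,d),(s',d')\in L$ we have $f(s,d')=f(s',d)$, so this number depends only on $d$ and
$d'$. Writing it as $b(d,d')^2$ defines $b\in\Sym(Q)$ with $L\subseteq L(Q,b)$.
Equality follows by comparing orders.

(b) If $V_I\cong V_J$ then $|I|=|J|$. So the totally isotropic submodule
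$L(I,J,\gamma)$ has order $|I||J^\perp|=|V|$, and it clearly determines the triple.
Conversely, given $L\in\cL$, put $I=\{x\,|\,(x,0)\in L\}$ and $J=\{y\,|\,(0,y)\in L\}$.
As $L=L^\perp$, the module $I$ is the orthogonal of the first projection of $L$. That
projection is therefore $I^\perp$, and it contains $I$. Likewise the second projection
is $J^\perp\supseteq J$. Hence $L/(I\oplus J)$ is the graph of an isomorphism
$V_J\to V_I$, which is an isometry since $L$ is totally isotropic.
\end{proof}

\section{The Weil module and its layers}\label{weil}

A Schr\"odinger module for $V$ is a Hilbert space $X$ of dimension $\sqrt{|V|}$ with
unitary operators $S(v)$, $v\in V$, such that
$$
S(v)S(w)=f(v,w)S(v+w).
$$
By the finite Stone--von Neumann theorem (see \cite{CMS1,DP}), such a module exists and
is unique up to unitary equivalence, the $S(v)$ form a basis of $\End_\C(X)$, and
$\tr S(v)=0$ for $v\neq0$. If a finite group $G$ acts on the group $V$ preserving $f$,
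a Weil representation of $G$ is a representation $W:G\to\GL(X)$ with
$$
W(g)S(v)W(g)^{-1}=S(gv),\quad g\in G,\ v\in V.
$$
By Schur's Lemma it is unitary, and it is unique up to a linear character of $G$.

Existence follows from the argument of \cite[Theorem 3.1]{CMS1}, which we recall. Let
$\Sp(V)$ be the group of all additive automorphisms of $V$ preserving $f$. For
$g\in\Sp(V)$, the displayed condition defines $W(g)$ up to a scalar. The operator
$|V|^{-1/2}\sum_vS(v)$ commutes with $W(g)$, and has square 1 and trace 1. So its
eigenspaces $X_\pm$ are $W(g)$-stable and $\dim X_+-\dim X_-=1$. There is thus a unique
choice of scalar for which $\det W(g)|_{X_+}=\det W(g)|_{X_-}$, and by uniqueness this
choice is multiplicative in $g$.

Fix any Weil representation $W$ of $\U$. For a subgroup $G$ of $\U$, we have
\begin{equation}\label{comm}
\End_G(X)=\Big\{\sum_{v\in V}c(v)S(v)\ \Big|\ c\text{ is constant on }G\text{-orbits}\Big\}.
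\end{equation}
Its dimension is the number $O_G(V)$ of $G$-orbits on $V$.

For $I\in\cI$ the restriction of $S$ to $I$ is an ordinary representation. Let $X(I)$ be
its space of fixed points, so that
$$
P_I=\frac1{|I|}\sum_{v\in I}S(v)
$$
is the orthogonal projection onto $X(I)$. Taking traces,
\begin{equation}\label{dimfix}
\dim X(I)=\sqrt{|V|}/|I|=\sqrt{|V_I|}.
\end{equation}
Hence the operators $S_I(v+I)=S(v)|_{X(I)}$, $v\in I^\perp$, make $X(I)$ a Schr\"odinger
module for $V_I$, on which $W$ restricts to a Weil representation of $\U$. Choose a Weil
representation $W_I$ of $\Gamma_I$ on $X(I)$. Up to linear characters, both actions come
from one representation of $\Sp(V_I)$, in which the images of $\U$ and $\Gamma_I$
commute. Therefore $X(I)$ is a module for $\U\times\Gamma_I$.

\begin{definition}
For $I\in\cI$, let $\Top(I)$ be the orthogonal complement in $X(I)$ of the sum of all
$X(K)$ with $I\subsetneq K\in\cI$. For $\sigma\in\Irr(\Gamma_I)$, let
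$$
\Theta(I,\sigma)=\Hom_{\Gamma_I}(\sigma,\Top(I)).
$$
We use the same letter for an irreducible representation and its character.
\end{definition}

The modules $K/I$ in this definition are precisely the nonzero totally isotropic
submodules of $V_I$, and $P_K|_{X(I)}$ is the average of $S_I$ over $K/I$. Thus $\Top(I)$,
the common kernel of these averages, is the space $\Top(0)$ formed for $V_I$. It is stable
under $\U\times\Gamma_I$, so each $\Theta(I,\sigma)$ is a $\U$-module. A different choice
of $W_I$ only permutes the labels $\sigma$. We have
\begin{equation}\label{layers}
\Top(I)\cong\bigoplus_{\sigma\in\Irr(\Gamma_I)}\sigma\otimes\Theta(I,\sigma),
\qquad X(I)=\sum_{I\subseteq K\in\cI}\Top(K),
\end{equation}
the second equality by downward induction on $I$. This last sum need not be direct.

\section{Orbits of $\U$ on $V$}\label{orb}

We use two known results, stated here for the finite ring $A$.

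\begin{enumerate}[(i)]
\item (Bass; see \cite[Theorem 20.9]{L}.) If $\fk$ is a left ideal and $Aa+\fk=A$, then
$a+\fk$ contains a unit.
\item (First \cite{F}.) Let $P$ be a finitely generated projective right $A$-module with a
unimodular hermitian form $P\times P\to A$. Every isometry between two direct summands of
$P$, not necessarily orthogonal summands, extends to an isometry of $P$.
\end{enumerate}
The theorem in \cite{F} concerns unimodular quadratic spaces over semiperfect rings. As
$2\in A^\times$, these are the same as unimodular hermitian spaces.

\begin{lemma}\label{witt}
Let $\fk$ be a left ideal of $A$. Suppose that $g\in A^\times$ and $g^*g-1=k+k^*$ with
$k\in\fk$. Then $g+\fk$ contains an element of $\U$.
\end{lemma}

\begin{proof}
The image of $\fk$ in the semisimple ring $A/\fr$ is generated by an idempotent. Lift it
to an element of $\fk$, let $e\in\fk$ be an idempotent power of the lift, and put $p=1-e$.
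Then $\fk p\subseteq\fk\cap\fr$. So, for $z=p^*kp$ and $i=1$, we have
\begin{equation}\label{newton}
p^*(g^*g-1)p=z+z^*,\qquad z=p^*zp\in\fk\cap\fr^i.
\end{equation}
Suppose (\ref{newton}) holds for some $i\geq1$. Then $g_1=g-(g^*)^{-1}z$ is a unit in
$g+\fk$, and
$$
g_1^*g_1=g^*g-z-z^*+z^*(g^*g)^{-1}z.
$$
Thus (\ref{newton}) holds with $g,z,i$ replaced by $g_1$, $z^*(g^*g)^{-1}z/2$, $2i$. Since
$\fr$ is nilpotent, we may assume that $p^*g^*gp=p^*p$.

Now give the right module $A$ the unimodular hermitian form $(x,y)\mapsto x^*y$. Left
multiplication by $g$ is an isometry between the direct summands $pA$ and $gpA$. By (ii)
there is $u\in\U$ with $up=gp$. Then $u-g=(u-g)e\in\fk$.
\end{proof}

For $v\in V$, let $\hat v$ be the character $b\mapsto b(v,v)$ of the group $\Sym(Av)$.

\begin{lemma}\label{dual}
Let $v\in V$ have annihilator $\fk$. Suppose $c=c^*\in A$ satisfies $b(v,cv)=1$ for all
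$b\in\Sym(Av)$. Then $c=k+k^*$ for some $k\in\fk$.
\end{lemma}

\begin{proof}
Let $\chi$ be any character of $A^+$ that is trivial on
$\Lambda=\fk+\{a-a^*\,|\,a\in A\}$. Then $\chi(a^*)=\chi(a)$ for all $a$, so
$b(av,a'v)=\chi(a^*a')$ is a well-defined element of $\Sym(Av)$. Hence $\chi(c)=1$. It
follows that $c\in\Lambda$, say $c=2k+a-a^*$ with $k\in\fk$, and then
$c=(c+c^*)/2=k+k^*$.
\end{proof}

\begin{theorem}\label{orbits}
Two vectors $v,w\in V$ lie in the same $\U$-orbit if and only if $Av=Aw$ and $\hat v=\hat w$.
\end{theorem}

\begin{proof}
Necessity is clear, since $b(gv,gv)=b(v,g^*gv)$. For sufficiency, let $\fk$ be the
annihilator of $v$ and write $w=av$. As $v\in Aw$, we have $Aa+\fk=A$, so $w=gv$ for a unit
$g$ by (i). The equality $\hat v=\hat w$ says that $b(v,(g^*g-1)v)=1$ for all
$b\in\Sym(Av)$. By Lemmas \ref{dual} and \ref{witt} there is $u\in\U\cap(g+\fk)$, and $uv=w$.
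\end{proof}

\begin{definition}
An idempotent $e\in A$ is \emph{isotropic} if $e^*e=ee^*=0$. We say that $V$ is
\emph{stable} if every submodule $Q$ of $V$ has the form $Av$, where $v=ev$ for some
isotropic idempotent $e$, which may depend on $Q$.
\end{definition}

\begin{prop}\label{number}
We have $O_\U(V)\leq|\cL|$, with equality if and only if $V$ is stable.
\end{prop}

\begin{proof}
By Theorem \ref{orbits}, the map $v\mapsto(Av,\hat v)$ embeds the set of orbits into the set
of pairs $(Q,\psi)$, with $Q$ a submodule and $\psi$ a character of $\Sym(Q)$. By
(\ref{count}) there are $|\cL|$ such pairs. We must show that all of them occur if and only
if $V$ is stable.

Suppose $Q=Av$, with $v=ev$ and $e$ isotropic. The homomorphism from $\Sym(Q)$ to the
character group of $A^+$ that sends $b$ to $c\mapsto b(v,cv)$ is injective. By duality, any
character $\psi$ of $\Sym(Q)$ has the form $\psi(b)=b(v,cv)$ for some $c\in A$. Put
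\begin{equation}\label{rep}
a=e^*ce/2,\qquad w=(1+a)v\in eV+e^*V.
\end{equation}
Then $a^2=a^*a=0$, so $Aw=Q$ and $b(av,av)=1$. Also $b(v,v)=b(v,e^*ev)=1$. Therefore
$$
b(w,w)=b(v,av)^2=b(ev,cev)=\psi(b),\quad b\in\Sym(Q),
$$
and $(Q,\psi)$ occurs.

Conversely, suppose $(Q,1)$ occurs, say $Q=Av$ and $\hat v=1$. By Lemma \ref{dual},
$1=k+k^*$ with $kv=0$. The subring generated by $k$ is commutative and $*$-invariant. Choose
$t\geq1$ with $k^t$ idempotent and put $e=1-k^t$. Then $ev=v$, and both $ke$ and $k^*e^*$ are
nilpotent. So the idempotent $ee^*=e^*e=(ke)e^*+(k^*e^*)e$ is nilpotent, hence zero.
\end{proof}

\section{Irreducible constituents of the $\U$-module $X$}\label{dec}

For $L=L(Q,b)\in\cL$, define the nonzero operator
$$
T_L=\sum_{v\in Q}b(v,v)S(v).
$$

\begin{prop}\label{span}
The operators $T_L$, $L\in\cL$, span $\End_\U(X)$.
\end{prop}

\begin{proof}
Let $c_{Q,b}$ be the function on $V$ equal to $b(w,w)$ at $w\in Q$ and to 0 elsewhere. It is
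$\U$-invariant. By (\ref{comm}), it suffices to show that the characteristic function of each
orbit $\U v$ is in the span of the $c_{Q,b}$. Put $Q=Av$. By orthogonality of characters,
$$
\frac1{|\Sym(Q)|}\sum_{b\in\Sym(Q)}b(v,v)^{-1}c_{Q,b}
$$
is the characteristic function of the set of $w\in Q$ with $b(w,w)=b(v,v)$ for all
$b\in\Sym(Q)$. By Theorem \ref{orbits}, this set is the union of $\U v$ and some orbits $\U w$
with $Aw\subsetneq Av$. Induction on $|Av|$ completes the proof.
\end{proof}

The space $\End_\C(X)$ has dimension $|V|$, and the operators
$$
\tilde S(x,y):T\mapsto S(x)TS(-y)
$$
make it a Schr\"odinger module for $(V\oplus V,\tilde f)$.

\begin{lemma}\label{line}
For $L\in\cL$, the space of fixed points of $L$ in $\End_\C(X)$ is $\C T_L$.
\end{lemma}

\begin{proof}
This space is a line by (\ref{dimfix}). Let $(x,y)\in L=L(Q,b)$ and $d=x-y$. Then
$b(d,d)^2=f(x+y,x-y)=f(y,x)^2$, so $b(d,d)=f(y,x)$. Hence
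$$
\begin{aligned}
S(x)T_LS(-y)&=\sum_{v\in Q}b(v,v)f(x+y,v)f(y,x)S(v+d)\\
&=\sum_{v\in Q}b(v,v)b(d,v)^2b(d,d)S(v+d)=T_L.
\end{aligned}
$$
\end{proof}

\begin{prop}\label{hom}
Let $I,J\in\cI$.

{\rm(a)} If $\gamma:V_J\to V_I$ is an isometry, then $T_{L(I,J,\gamma)}$ restricts to an
isomorphism of $\U$-modules $\Top(J)\to\Top(I)$. If $I=J$, this restriction is a scalar
multiple of that of $W_I(\gamma)$.

{\rm(b)} These restrictions span $\Hom_\U(\Top(J),\Top(I))$. In particular, this space is zero
unless $I\sim J$.
\end{prop}

\begin{proof}
(a) Put $T=T_{L(I,J,\gamma)}$. Since $I\oplus J\subseteq L(I,J,\gamma)$, Lemma \ref{line} gives
\begin{equation}\label{ptp}
T=P_ITP_J.
\end{equation}
So $T$ restricts to a nonzero map $X(J)\to X(I)$, which by the same lemma satisfies
\begin{equation}\label{inter}
S_I(\gamma y)T=TS_J(y),\quad y\in V_J.
\end{equation}
By Schur's Lemma this map is bijective and is determined by (\ref{inter}) up to a scalar. This
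proves the statement for $I=J$. By (\ref{inter}), $T$ carries the averages of $S_J$ over the
nonzero totally isotropic submodules of $V_J$ to the corresponding averages for $V_I$. It
therefore maps $\Top(J)$ onto $\Top(I)$. It commutes with $\U$ by Proposition \ref{span}.

(b) Let $E_I$ be the orthogonal projection of $X$ onto $\Top(I)$. By Proposition \ref{span}, the
space in question is spanned by the restrictions of the operators
$$
E_IT_LE_J=E_I(P_IT_LP_J)E_J,\quad L\in\cL.
$$
Now $P_IT_LP_J$ is the average of $T_L$ over the totally isotropic submodule $K=I\oplus J$ of
$V\oplus V$. It is fixed by $K$. It is also fixed by $L\cap K^\perp$, whose operators fix $T_L$
and commute with those of $K$. So it is fixed by $L'=K+(L\cap K^\perp)$. By the modular law,
$$
(L')^\perp=K^\perp\cap(L+K)=L'.
$$
Thus $L'\in\cL$, and $L'=L(I',J',\gamma)$ with $I'\supseteq I$ and $J'\supseteq J$. By Lemma
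\ref{line} and (\ref{ptp}), $P_IT_LP_J$ is a multiple of $T_{L'}=P_{I'}T_{L'}P_{J'}$. Finally,
$E_IP_{I'}=0$ unless $I'=I$, and $P_{J'}E_J=0$ unless $J'=J$.
\end{proof}

Let $\mult(I,\sigma)=\dim\Hom_\U(\Theta(I,\sigma),X)$. We can now prove the main result.

\begin{theorem}\label{main}
Let $A$ be a finite ring of odd order with involution, let $V$ be a symplectic $A$-module, and
let $X$ be an associated Weil module of $\U$.

{\rm(a)} The nonzero modules $\Theta(I,\sigma)$, with $I\in\cR$ and $\sigma\in\Irr(\Gamma_I)$,
are irreducible and pairwise non-isomorphic. They are all the irreducible constituents of $X$.

{\rm(b)} We have $\mult(I,\sigma)\leq m_I\,\sigma(1)$.

{\rm(c)} Equality holds in {\rm(b)} for all $(I,\sigma)$, that is, {\rm(\ref{full})} holds, if
and only if $V$ is stable. In that case
$$
X=\bigoplus_{I\in\cI}\Top(I)\quad\text{and}\quad
\End_\U(X)\cong\bigoplus_{I\in\cR}\Mat_{m_I}(\C\Gamma_I).
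$$
\end{theorem}

\begin{proof}
By Proposition \ref{hom}, $\End_\U(\Top(I))$ is the image of $\C\Gamma_I$. In terms of
(\ref{layers}), this image is $\bigoplus_\sigma\End_\C(\sigma)\otimes1$. On the other hand,
$$
\End_\U(\Top(I))=\bigoplus_{\sigma,\tau}\Hom_\C(\sigma,\tau)\otimes
\Hom_\U(\Theta(I,\sigma),\Theta(I,\tau)).
$$
So, for fixed $I$, the nonzero $\Theta(I,\sigma)$ are irreducible and pairwise non-isomorphic.
Again by Proposition \ref{hom}, $\Top(I)$ and $\Top(J)$ are isomorphic if $I\sim J$, and have no
common constituent otherwise. By (\ref{layers}), the natural map
\begin{equation}\label{onto}
\bigoplus_{I\in\cI}\Top(I)\to X
\end{equation}
is surjective, and it is injective on each summand. This gives (a) and (b). It follows from these
and (\ref{count}) that
$$
O_\U(V)=\sum_{I\in\cR}\sum_\sigma\mult(I,\sigma)^2\leq
\sum_{I\in\cR}\sum_\sigma m_I^2\,\sigma(1)^2=|\cL|.
$$
By Proposition \ref{number}, equality holds exactly when $V$ is stable. In that case the two sides
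of (\ref{onto}) have the same dimension, and $\End_\U(X)$ is the sum of the algebras
$\Mat_{m_I\sigma(1)}(\C)$. This proves (c).
\end{proof}

\begin{cor}\label{mf}
If all $m_I=1$, then $X=\bigoplus_{I\in\cI}\Top(I)$. If in addition all $\Gamma_I$ are abelian, then
$X$ is multiplicity free. For stable $V$, these two conditions are also necessary for multiplicity
freeness.
\end{cor}

\begin{proof}
If all $m_I=1$, distinct layers have no common constituent. The rest follows from (b) and (c).
\end{proof}

A single layer may contain all of its labels even if $V$ is not stable. The following argument is
modelled on the one used over fields in \cite{GH}.

\begin{prop}\label{nonzero}
Suppose $V_I=Av$, where $v=ev$ for an isotropic idempotent $e$. Then $\Theta(I,\sigma)\neq0$ for
every $\sigma\in\Irr(\Gamma_I)$.
\end{prop}

\begin{proof}
Replacing $V$ by $V_I$, we may assume $I=0$. As $ee^*=0$, the form $f$ is trivial on the subgroup
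$e^*V$. So $S$ restricts to a representation of $e^*V$, whose character shows it to be a multiple of
the regular one. For $w\in eV$, let $Y_w\neq0$ be the eigenspace for the character $f(-,w)$ of $e^*V$.
Distinct $w\in eV$ give distinct characters, because $f(e^*x,w)=f(x,w)$ for all $x\in V$.

Let $0\neq K\in\cI$. Since $Av=V$, the character $f(-,v)$ is nontrivial on $K$, hence on
$e^*K\subseteq K\cap e^*V$. Therefore $P_KY_v=0$. This shows that $Y_v\subseteq\Top(0)$. For
$\gamma\in\Gamma_0$ we have $W_0(\gamma)Y_v=Y_{\gamma v}$, and the vectors $\gamma v\in eV$ are distinct
as $v$ generates $V$. So $\Top(0)$ contains the regular representation of $\Gamma_0$.
\end{proof}

\section{Characters, dimensions and multiplicities of the constituents}\label{dims}

For $I\in\cI$ and $\gamma\in\Gamma_I$, let $\cI_\gamma$ be the set of all $K\in\cI$ such that
$K\supseteq I$ and $\gamma(K/I)=K/I$, ordered by inclusion. Let $\mu_\gamma$ be its M\"obius function.

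\begin{theorem}\label{char}
Suppose that $V$ is stable, or that $m_K=1$ for all $K\in\cI$. Then the character of
$\Theta(I,\sigma)$ at $g\in\U$ is
$$
\frac1{|\Gamma_I|}\sum_{\gamma\in\Gamma_I}\overline{\sigma(\gamma)}
\sum_{K\in\cI_\gamma}\mu_\gamma(I,K)\,\tr\big(W(g)W_I(\gamma)|_{X(K)}\big).
$$
\end{theorem}

\begin{proof}
By Theorem \ref{main} and Corollary \ref{mf}, $X(K)=\bigoplus_{K'\supseteq K}\Top(K')$ for all $K\in\cI$.
The operator $W(g)W_I(\gamma)$ permutes the spaces $\Top(K')$, $K'\supseteq I$, as $\gamma$ permutes the
modules $K'/I$. So for $K\in\cI_\gamma$ its trace on $X(K)$ is the sum of its traces on the $\Top(K')$ with
$K\subseteq K'\in\cI_\gamma$. By M\"obius inversion, the inner sum in the statement is its trace on
$\Top(I)$. Now use (\ref{layers}) and the orthogonality relations for $\Gamma_I$.
\end{proof}

The traces in this formula are values of Weil characters for the modules $V_K$. For the rest of this
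section let $\U=\U_{2n}(B)$, as in Example \ref{pair}. Then $V=M^n\oplus M^n$ and
$f((x,y),(x',y'))=\beta(x,y')\beta(x',y)^{-1}$. We may take $X=\C[M^n]$, with orthonormal basis $\delta_z$,
$z\in M^n$, and
\begin{equation}\label{model}
S(x,y)\delta_z=\beta(x,y+2z)\,\delta_{y+z}.
\end{equation}
The sums of the $\delta_z$ over the cosets of $I^n$ in $(I^\perp)^n$ form a basis of $X(I)$. This identifies
$X(I)$ with $\C[M_I^n]$, and $S_I$ is again given by (\ref{model}). We take for $W_I$ the permutation action
$\delta_z\mapsto\delta_{\gamma z}$, which is a Weil representation by (\ref{model}). Setting $g=1$ in Theorem
\ref{char}, we obtain:

\begin{cor}
Under the hypothesis of Theorem \ref{char}, for $\U=\U_{2n}(B)$ we have
$$
\dim\Theta(I,\sigma)=\frac1{|\Gamma_I|}\sum_{\gamma\in\Gamma_I}\overline{\sigma(\gamma)}
\sum_{K\in\cI_\gamma}\mu_\gamma(I,K)\,\big|\{z\in M_K\,|\,\gamma z=z\}\big|^n.
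$$
\end{cor}

We next find the multiplicities for all $n$. Let $I_1,\dots,I_m$ be the members of the class of $I$, and choose
maps $\alpha_j:I_j^\perp\to M_I$ inducing isometries $M_{I_j}\to M_I$. Say that $I_i$ and $I_j$ are linked if
$$
I_i\cap I_j^\perp=I_i\cap I_j=I_j\cap I_i^\perp.
$$
In this case put $C=I_i^\perp\cap I_j^\perp$. Then $(I_j+C)^\perp=I_j+(I_i\cap I_j^\perp)=I_j$, so $\alpha_j$ maps
$C$ onto $M_I$, with kernel $I_i\cap I_j$. The same holds for $\alpha_i$. Hence there is a unique
$\gamma_{ij}\in\Gamma_I$ with $\alpha_i=\gamma_{ij}\alpha_j$ on $C$. Define elements of $\C\Gamma_I$ by
$$
\Phi_{ij}=\begin{cases}|I_i\cap I_j|^n\,\gamma_{ij}&\text{if }I_i\text{ and }I_j\text{ are linked},\\
0&\text{otherwise}.\end{cases}
$$

\begin{theorem}\label{gram}
Let $\U=\U_{2n}(B)$, with $n\geq1$ arbitrary. If $\Theta(I,\sigma)\neq0$, then $\mult(I,\sigma)$ is the rank of the
block matrix obtained by applying the representation $\sigma$ to the entries of $(\Phi_{ij})$.
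\end{theorem}

\begin{proof}
Define $u_j:\C[M_I^n]\to X(I_j)$ by sending $\delta_z$ to the sum of all $\delta_w$ with $w\in(I_j^\perp)^n$ and
$\alpha_jw=z$. By (\ref{model}), $u_j$ satisfies (\ref{inter}) for the isometry $M_I\to M_{I_j}$ inverse to the one
induced by $\alpha_j$. So it is a multiple of the map in Proposition \ref{hom}(a), and restricts to a
$\U$-isomorphism $\Top(I)\to\Top(I_j)$. The image of
$$
u=(u_1,\dots,u_m):\Top(I)^m\to X
$$
contains the whole $\Theta(I,\sigma)$-isotypic component of $X$, by the proof of Theorem \ref{main}. Let $u'$ be the
adjoint of $u$. Then $u$ and $u'u$ have the same kernel, so their images are isomorphic $\U$-modules. By
(\ref{layers}), it suffices to show that the $(i,j)$ entry of $u'u$ is the action of $\Phi_{ij}$ on $\Top(I)$.

If $I_i$ and $I_j$ are linked, the inner product of $u_j\delta_z$ and $u_i\delta_{z'}$ is the number of $w\in C^n$ with
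$\alpha_jw=z$ and $\alpha_iw=z'$. This is $|I_i\cap I_j|^n$ if $z'=\gamma_{ij}z$ and 0 otherwise, as required. If they
are not linked, we may assume by symmetry that the totally isotropic submodule $K=I_j+(I_i\cap I_j^\perp)$ properly
contains $I_j$. Then
$$
P_{I_i}P_{I_j}=P_{I_i}P_{I_i\cap I_j^\perp}P_{I_j}=P_{I_i}P_K
$$
vanishes on $\Top(I_j)$. So $\Top(I_i)$ and $\Top(I_j)$ are orthogonal, and the entry is 0.
\end{proof}

\section{Unitary and special unitary groups over local rings}

We keep the notation of Example \ref{pair}. Congruent matrices $H$ give isomorphic data. The Witt index of $H$ is the
largest $\nu$ such that $H$ is congruent to a block diagonal matrix $H_\nu\oplus H'$. Let $d(M)$ be the least number $d$
such that every submodule of $M$ can be generated by $d$ elements.

\begin{theorem}\label{local}
Let $B$ be a finite local ring of odd order with involution, not necessarily commutative or principal, and let $H$ have
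Witt index $\nu$.

{\rm(a)} The decomposition {\rm(\ref{full})} holds if and only if $\nu\geq d(M)$.

{\rm(b)} If $M_I$ can be generated by $\nu$ elements, then $\Theta(I,\sigma)\neq0$ for all $\sigma\in\Irr(\Gamma_I)$.

{\rm(c)} If $B$ is commutative and $\nu>d(M)$, then the constituents of $X$ remain irreducible and pairwise non-isomorphic
on $\SU=\{g\in\U\,|\,\det g=1\}$.
\end{theorem}

\begin{proof}
For $v\in V=M^r$ we have $Av=D^r$, where $D$ is generated by the entries of $v$. If $H=H_\nu\oplus H'$, the idempotent
$e=\diag(1_\nu,0,0)$ has $e^*=\diag(0,1_\nu,0)$, so it is isotropic. Thus $D^r$ has a generator in $eV$ whenever $D$ has
$\nu$ generators. This shows that $V$ is stable if $\nu\geq d(M)$. Applied to $M_I$, it yields (b) by Proposition
\ref{nonzero}.

Conversely, let $e$ be any isotropic idempotent. The right $B$-module $B^r$ is the direct sum of $eB^r$, $e^*B^r$ and
$(1-e-e^*)B^r$, all of which are free because $B$ is local. Relative to $(x,y)\mapsto x^\dagger Hy$, the first two summands
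are totally isotropic and orthogonal to the third. They are therefore dual to each other, and dual bases have Gram matrix
$H_k$, where $k$ is the rank of $eB^r$. So $k\leq\nu$. As $e$ is conjugate to $\diag(1_k,0)$ under $\GL_r(B)$, any $v\in eV$
generates the same submodule as a vector with at most $k$ nonzero entries. Hence stability forces $d(M)\leq\nu$. Now (a)
follows from Theorem \ref{main}.

For (c), write $H=H_1\oplus H_{\nu-1}\oplus H'$ and let $\U_2\subseteq\U$ be the unitary group of the first block. Since
$\nu-1\geq d(M)$, every submodule of $V$ has a generator in $eV$ for an isotropic idempotent $e$ supported on the second
block. The vectors (\ref{rep}) then represent all $\U$-orbits, and they are fixed by $\U_2$. If $\U=\SU\cdot\U_2$, it follows
that $\SU$ and $\U$ have the same orbits. Then $\End_\SU(X)=\End_\U(X)$ by (\ref{comm}), which proves (c).

It remains to show that $z=\det g$ lies in $\det\U_2$ for each $g\in\U$. We have $zz^*=1$. If $c=t+t^*z$ is a unit for some
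$t\in B$, then $c^*z=c$, so $z$ is the determinant of $\diag(c,(c^*)^{-1})\in\U_2$. Otherwise $z$ reduces to $-1$ in the
residue field, and the involution is trivial on that field. Symplectic matrices have determinant 1, so $\varepsilon=1$. The
previous case, with $t=1$, applies to $-z$, and the matrix $H_1\in\U_2$ has determinant $-1$.
\end{proof}

\begin{note}
Let $M=B$ be the ring of \cite{HSS}, with maximal ideal $B\pi$ of nilpotency degree $2\ell-1$. Then $d(M)=1$. The members of
$\cI$ are the ideals $I=B\pi^{2\ell-1-i}$, $0\leq i<\ell$, and $M_I\cong B/B\pi^{2(\ell-i)-1}$. So $m_I=1$, and $\Gamma_I$ is
the group of elements of norm 1 in this quotient ring, which is abelian of order $2q^{\ell-1-i}$. Theorem \ref{local} thus
gives $2(q^{\ell-1}+\cdots+1)$ constituents of multiplicity one, for $\U_{2n}(B)$ if $n\geq1$ and for $\SU_{2n}(B)$ if $n>1$.
This is the main theorem of \cite{HSS}. Part (a) also accounts for the constituents found missing in \cite{HS} for one of the
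two forms of rank 2, as that form has Witt index 0.
\end{note}

\begin{example}\label{nonprinc}
Let $B=F_q[x,y]/(x^2,y^2)$, with the $F_q$-linear involution $x^*=-x$, $y^*=-y$. Let $\varepsilon=-1$ and $M=B$, and let
$\beta(a,c)$ be a fixed nontrivial character of $F_q^+$ evaluated at the coefficient of $xy$ in $a^*c$. The only
non-principal ideal is $(x,y)$, so $d(M)=2$. We have $\cI=\{0,(xy),(x),(y)\}$.

The group $\Gamma_0=\{c\in B\,|\,cc^*=1\}$ is abelian of order $2q^2$. The module $M_{(xy)}$ is a hyperbolic quadratic plane over
$F_q$, so $\Gamma_{(xy)}$ is dihedral of order $2(q-1)$. It has four linear characters and $(q-3)/2$ irreducible characters of
degree 2. Finally $M_{(x)}=M_{(y)}=0$, so $m_{(x)}=2$. Therefore, for $n\geq2$, the Weil module of $\U_{2n}(B)$ has exactly
$2q^2+4$ constituents of multiplicity 1 and $(q-1)/2$ constituents of multiplicity 2, and no others.
\end{example}

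\section{Unitary groups of non-free modules over principal rings}

Let $B$ be a finite commutative local principal ring of odd order, with any involution and with maximal ideal $B\pi$. Let
$(V,f)$ be any nonzero symplectic $B$-module. For instance, $f$ may be obtained by composing a hermitian or skew hermitian form
with a suitable character of $B^+$. We take $A=\End_B(V)$, with the adjoint involution. Then $V$ is a symplectic $A$-module and
$\U$ is the full group of $B$-linear isometries of $V$.

There is an orthogonal decomposition
$$
V=Z_1\perp\cdots\perp Z_s,
$$
where $Z_i\neq0$ is free over $B/B\pi^{k_i}$, has annihilator of colength $k_i$, and $k_1<\cdots<k_s$. Indeed, write
$V=V'\oplus Z_s$, with $Z_s$ free over $B/B\pi^{k_s}$ and $\pi^{k_s-1}V'=0$. The socle $\pi^{k_s-1}Z_s$ of $Z_s$ is orthogonal to
$V'$, so none of its nonzero elements is orthogonal to $Z_s$. Thus $f$ is nondegenerate on $Z_s$, and we continue with
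$Z_s^\perp\cong V'$.

Let $\Delta$ be the set of integer sequences $a=(a_1,\dots,a_s)$ such that
$$
0\leq2a_i\leq k_i\quad\text{and}\quad0\leq a_j-a_i\leq k_j-k_i\ \text{ for }i<j.
$$
For $a\in\Delta$, put $I(a)=\bigoplus_i\pi^{k_i-a_i}Z_i$. Let $N(a)$ be the abelian group of all
$(z_i)\in\prod_iB/B\pi^{k_i-2a_i}$ such that $z_iz_i^*=1$ for all $i$ and
\begin{equation}\label{glue}
z_i\equiv z_j\bmod\pi^{\max(0,\,k_i-a_i-a_j)},\quad i<j.
\end{equation}
By a hyperbolic plane we mean a nondegenerate $B$-submodule $Bx\oplus By\neq0$ with $Bx$ and $By$ totally isotropic.

\begin{theorem}\label{nonfree}
The Weil module of $\U$ is multiplicity free. More precisely, $\Gamma_{I(a)}\cong N(a)$ and
$$
X\cong\bigoplus_{a\in\Delta}\ \bigoplus_{\sigma\in\Irr(N(a))}\Theta(I(a),\sigma),
$$
where the nonzero summands are irreducible and pairwise non-isomorphic. Their characters are given by Theorem \ref{char}. If every
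$Z_i$ contains a hyperbolic plane, then no summand is zero, and $X$ has exactly $\sum_{a\in\Delta}|N(a)|$ constituents.
\end{theorem}

\begin{proof}
Choose a basis of each $Z_i$. The ring $A$ is spanned over $B$ by the elementary maps. Such a map sends one basis vector of $Z_j$ to
$\pi^{\max(0,k_i-k_j)}$ times a basis vector of $Z_i$, and kills all other basis vectors. It follows that the $A$-submodules of $V$
are the
$$
Q(a)=\bigoplus_i\pi^{a_i}Z_i,\qquad0\leq a_i\leq k_i,\quad0\leq a_j-a_i\leq k_j-k_i\ \ (i<j).
$$
Since $Q(a)^\perp=\bigoplus_i\pi^{k_i-a_i}Z_i$, we get $\cI=\{I(a)\,|\,a\in\Delta\}$ and
$$
V_{I(a)}=\bigoplus_i\pi^{a_i}Z_i/\pi^{k_i-a_i}Z_i.
$$
The $i$th summand is the image of $V_{I(a)}$ under the element of $A$ that projects $V$ onto $Z_i$. It is free over
$B/B\pi^{k_i-2a_i}$, of the same rank as $Z_i$. So the $A$-module $V_{I(a)}$ determines $a$, and all $m_I=1$.

An $A$-endomorphism of $V_{I(a)}$ is $B$-linear and commutes with the elementary maps $Z_i\to Z_i$. It therefore acts on the $i$th
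summand as a scalar $z_i\in B/B\pi^{k_i-2a_i}$. For $i<j$, an elementary map $Z_j\to Z_i$ or $Z_i\to Z_j$ induces a map on
$V_{I(a)}$ whose image is cyclic of length $\max(0,k_i-a_i-a_j)$. So a family $(z_i)$ commutes with these maps if and only if
(\ref{glue}) holds. It preserves the form if and only if all $z_iz_i^*=1$. Hence $\Gamma_{I(a)}\cong N(a)$, and Theorem \ref{main}
and Corollary \ref{mf} give the decomposition.

Suppose finally that each $Z_i$ contains a hyperbolic plane $Bx_i\oplus By_i$. Being nondegenerate, this plane is an orthogonal
summand of $Z_i$, so $x_i$ belongs to a basis of $Z_i$. Let $e\in A$ fix all $x_i$, and kill all $y_i$ as well as the orthogonal
complement of the planes. Then $e^*$ is the analogous projection onto $\bigoplus_iBy_i$, so $e$ is isotropic. The vector
$\sum_i\pi^{a_i}x_i\in eV$ generates $Q(a)$. Thus $V$ is stable, and Theorem \ref{main}(c) applies.
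\end{proof}

\end{document}
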